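\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
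\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Thurston norms in every codimension]{Thurston norms in every codimension, and the $L^2$-Betti numbers of coabelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a torsion-free group of type $\FP_j(\Q)$ satisfying the Atiyah Conjecture. We show that one finite weighted fan in $H^1(G;\R)$ computes the $j$-th $L^2$-Betti number of the kernel of every homomorphism from $G$ to a free-abelian group, of any rank. The part of the fan in codimension one recovers the Thurston norm and the $L^2$-torsion polytope.

When the Thurston norm vanishes, the fan provides a higher Thurston norm on tuples of cohomology classes. This function is continuous, is a seminorm in each variable, and is multilinear near every algebraic fibration over a torus. The fan is disjoint from the $j$-th Bieri--Neumann--Strebel--Renz invariant.

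As an application we prove a Bernstein--Kushnirenko theorem for products of free-by-cyclic groups and $3$-manifold groups: mixed volumes of $L^2$-torsion polytopes are $L^2$-Betti numbers of kernels.
\end{abstract}

\maketitle

\section{Introduction}

The Thurston norm of a $3$-manifold can be read off from its fundamental group $G$. If the manifold is compact, orientable and aspherical, has empty or toroidal boundary, and is not a solid torus, then Friedl and L\"uck \cite{FL19} showed that
\[ \|\phi\|_T=b_1^{(2)}(\ker\phi) \]
for every epimorphism $\phi\colon G\to\Z$. They also expressed this number as a width of their \emph{$L^2$-torsion polytope} $P_{L^2}(G)$ \cite{FL17}. Thus a finite amount of convex geometry governs the $L^2$-Betti numbers of infinitely many subgroups, which need not be finitely generated.

Funke and Kielak \cite{FK} carried this picture over to descending HNN extensions of free groups, and related the polytope to the Bieri--Neumann--Strebel invariant. Kielak \cite{Kielak} proved that the Dieudonn\'e determinant of a square matrix has a genuine Newton polytope, and deduced that $P_{L^2}(G)$, with some vertices marked, determines the BNS invariant of these groups. Recently Jaikin-Zapirain--Kudlinska--S\'anchez-Peralta \cite{JKS} and Chen \cite{Chen} proved a conjecture of Friedl--L\"uck--Tillmann: if $G$ is torsion-free, of type $\FP_j(\Q)$, satisfies the Atiyah Conjecture, and has $b_j^{(2)}(G)=0$, then $\phi\mapsto b_j^{(2)}(\ker\phi)$ is the width function of a polytope.

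These results concern maps to $\Z$. They do not compute the $L^2$-Betti numbers of kernels of maps to $\Z^2$, and for a group which fibres over $\Z^2$ the polytope is a point. We treat all free-abelian quotients at once, with no acyclicity assumption. For a cone $\sigma\subseteq\Hom(H,\R)$, let $\sigma^\perp\leq H$ be the common kernel of its elements.

\begin{mainthm}[\ref{main}]
Let $G$ be a torsion-free group of type $\FP_j(\Q)$ which satisfies the Atiyah Conjecture, and let $p\colon G\to H$ be an epimorphism onto a finitely generated free-abelian group. There is a finite rational fan in $\Hom(H,\R)$, with weights $m_\sigma\in\N\cup\{\infty\}$ on its relatively open cones, such that for every subgroup $B\leq H$ and every injective homomorphism $\psi\colon B\to\R$ we have
\[ b_j^{(2)}\big(p^{-1}(B)\big)=\sum_\sigma m_\sigma\cdot[H:B+\sigma^\perp] \]
where $\sigma$ runs over the cones containing an extension of $\psi$. The sum is infinite if and only if one of these cones has positive weight and dimension greater than $\rank B$.
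\end{mainthm}

Here $0\in\N$ and $0\cdot\infty=0$. Let $\Delta_j$ denote the union of the cones of positive weight. If it has codimension $m$, then the kernels of maps onto $\Z^m$ are the first whose $j$-th $L^2$-Betti numbers do not all vanish. For integral classes $\phi_1,\dots,\phi_m$ on $H$ put
\[ x_j(\phi_1,\dots,\phi_m)=[\Z^m:\Phi(H)]\cdot b_j^{(2)}\big(\ker(\Phi\circ p)\big),\qquad \Phi=(\phi_1,\dots,\phi_m) \]
if they are linearly independent, and $x_j=0$ otherwise. This function behaves like the Thurston norm.

\begin{mainthm}[\ref{norms}]
If $\Delta_j$ has codimension at least $m\geq1$, then $x_j$ is finite and extends to a continuous function on $\Hom(H,\R)^m$. The extension is a piecewise linear function of $\phi_1\wedge\dots\wedge\phi_m$ with integral coefficients, and a seminorm in each variable. It is multilinear near every independent tuple whose span meets $\Delta_j$ at most in $0$.
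\end{mainthm}

We show in Theorem \ref{bnsr} that $\Delta_j$ misses the Bieri--Neumann--Strebel--Renz invariant $\Sigma^j(G;\Q)$. Consequently, a single map onto $\Z^m$ with kernel of type $\FP_j(\Q)$ forces the codimension to be at least $m$, and $x_j$ is multilinear near that map (Corollary \ref{one fibration}). This corresponds to the linearity of the Thurston norm on a fibred cone.

Quotients of higher rank also reveal more about $P_{L^2}(G)$ itself than its widths. Call a group \emph{admissible} if it is non-abelian and is either a descending HNN extension of a finitely generated free group, or the fundamental group of a compact orientable aspherical $3$-manifold with empty or toroidal boundary and $b_1\geq 1$.

\begin{mainthm}[\ref{bernstein}]
Let $G_1,\dots,G_m$ be admissible groups and $\alpha_i\colon G_i\to\Z^m$ homomorphisms whose sum $\alpha\colon G_1\times\dots\times G_m\to\Z^m$ has image of finite index $e$. Then $b_j^{(2)}(\ker\alpha)=0$ for $j\neq m$, and
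\[ e\cdot b_m^{(2)}(\ker\alpha)=\MV\big(\alpha_1P_{L^2}(G_1),\dots,\alpha_mP_{L^2}(G_m)\big) \]
where $\MV$ denotes the mixed volume.
\end{mainthm}

Hence the volume of $P_{L^2}(G)$ is an $L^2$-Betti number up to a factorial, and the $L^2$-Betti numbers of these kernels obey the Alexandrov--Fenchel inequalities. Widths see only the symmetrisation of a polytope, whereas kernels of maps to $\Z^2$ recover all of $P_{L^2}(G)$ (Corollary \ref{recover}).

The set $\Delta_j$ is an instance of the invariant which Brookes and Groves \cite{BG} attach to a module over a crossed product, following Bieri--Strebel and Bieri--Groves \cite{BiG}. Its polyhedrality is due to Wadsley \cite{Wadsley}. Our contribution is the exact counting formula and its consequences. For commutative Laurent polynomial rings the formula amounts to the push-forward formula of Sturmfels--Tevelev \cite{ST}. Their algebraic geometry is not available over a skew-field, and we use instead a slope decomposition of Dieudonn\'e--Manin type. The bound on $\Sigma^j$ is an $L^2$-counterpart of Suciu's tropical bound \cite{Suciu}.

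We do not remove the Atiyah Conjecture from the hypotheses, although it is enough for it to hold virtually (Remark \ref{virtual}). Also, the fan bounds $\Sigma^j(G;\Q)$ but does not determine it.

\tableofcontents

\section{Preliminaries}

Throughout, $H$ is a free-abelian group of finite rank $n$, written additively, and $H^\vee=\Hom(H,\R)$. Modules are left modules.

\subsection{Crossed products}

Let $D$ be a skew-field and $R=D*H$ a crossed product. Thus $R$ has a $D$-basis of units $\bar h$, indexed by $h\in H$, which normalise $D$ and satisfy $\bar h\,\bar h'\in D^\times\overline{h+h'}$. The ring $R$ is a Noetherian domain. For $B\leq H$ we write $R_B=D*B$, and $D_B$ for the Ore skew-field of $R_B$. The \emph{$B$-rank} of an $R$-module $M$ is
\[ \rk_BM=\dim_{D_B}(D_B\otimes_{R_B}M)\in\N\cup\{\infty\} \]

\begin{lem}\label{enlarge}
Let $M$ be finitely generated, and let $B$ be a direct summand of $H$ with $\rk_BM=\infty$. Then $0<\rk_{B'}M<\infty$ for some direct summand $B'\supsetneq B$.
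\end{lem}

\begin{proof}
Let $t_1,\dots,t_q$ be a basis of a complement $C$ of $B$, and suppose that $\rk_{B+\Z t_i}M=0$ for all $i$. Then each generator $x$ of $M$ is killed by a non-zero polynomial in $\bar t_i$ over $R_B$, for each $i$. Multiplying these relations on the left by the $\bar c$ with $c\in C$, we see that the elements $\bar cx$ satisfy a $D_B$-linear recurrence of fixed length, with non-zero extreme coefficients, along every coordinate line of $C$. So finitely many of them span all the others, and $\rk_BM<\infty$.

Hence $\rk_{B+\Z t_i}M>0$ for some $i$. If this rank is infinite we repeat the argument. The process stops because $\rk_HM<\infty$.
\end{proof}

\subsection{The Atiyah Conjecture and the $L^2$-Alexander modules}

For a group $G$, let $\D(G)$ be the division closure of $\Q G$ in the algebra of operators affiliated to the group von Neumann algebra. We use the following facts from \cite[Chapter 10]{Lueck}; see also \cite[Section 2]{FK}. A torsion-free group $G$ satisfies the Atiyah Conjecture (over $\Q$) if and only if $\D(G)$ is a skew-field. This property passes to subgroups, and implies that
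\[ b_j^{(2)}(G)=\dim_{\D(G)}H_j(G;\D(G)) \]
If moreover $p\colon G\to H$ is an epimorphism with kernel $K$, then $\D(K)$ and $G$ generate a crossed product $R=\D(K)*H$ whose Ore skew-field is $\D(G)$. Locally indicable groups satisfy the Atiyah Conjecture \cite{JL}.

\begin{dfn}
In this situation, the $j$-th \emph{$L^2$-Alexander module} is
\[ \A_j=H_j(R\otimes_{\Q G}C_*) \]
where $C_*$ is a free $\Q G$-resolution of $\Q$. We write $\A_j(G)$ when $H$ is the free part $H_1(G)_f$ of the abelianisation.
\end{dfn}

As $R$ is Noetherian, $\A_j$ is finitely generated when $G$ is of type $\FP_j(\Q)$.

\begin{lem}\label{shapiro}
For every $B\leq H$ we have $b_j^{(2)}(p^{-1}(B))=\rk_B\A_j$.
\end{lem}

\begin{proof}
Put $L=p^{-1}(B)$. Then $R=R_B\otimes_{\Q L}\Q G$, so $\A_j=H_j(L;R_B)$. The skew-field $\D(L)=D_B$ is flat over $R_B$, being an Ore localisation.
\end{proof}

\subsection{Novikov completions}\label{novikov}

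For $\phi\in H^\vee$, let $\widehat R_\phi$ be the ring of formal sums $\sum a_h\bar h$ which have only finitely many non-zero terms below each level of $\phi$. Let $e_1,\dots,e_r$ be the standard basis of $\widehat R_\phi^{\,r}$. We call $\bar he_i$ a \emph{monomial} of \emph{degree} $\phi(h)$. For non-zero $x\in\widehat R_\phi^{\,r}$, the \emph{valuation} $v_\phi(x)$ is the least degree occurring in $x$, and the \emph{initial form} $\ini_\phi x\in R^r$ is the sum of the terms of that degree. Since $R$ is a domain, $\ini_\phi(ax)=\ini_\phi a\cdot\ini_\phi x$.

If $N\leq\widehat R_\phi^{\,r}$ is an $R$-submodule, then $\ini_\phi N\leq R^r$ denotes the graded submodule generated by the initial forms of its elements. Every non-zero homogeneous element of $\ini_\phi N$ is such an initial form. The module $\ini_\phi N$ does not change when $N$ is replaced by its closure for $v_\phi$.

Suppose that $\psi\colon B\to\R$ is injective. Then the non-zero homogeneous elements of $R_B$ are units. Geometric series show that the completion $E$ of $R_B$ at $\psi$ is a skew-field, and so it contains $D_B$. It is complete for $v=v_\psi$. A \emph{valuation} on an $E$-vector space is a function $u$ to $\R\cup\{\infty\}$, infinite only at $0$, such that
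\[ u(ax)=v(a)+u(x)\quad\text{and}\quad u(x+y)\geq\min\{u(x),u(y)\} \]
As over any complete valued skew-field, two valuations on a finite-dimensional space differ by a bounded amount, and finite-dimensional subspaces of valued spaces are complete, hence closed. (For $B=0$ this holds because a valuation on a finite-dimensional space then takes finitely many values.)

\subsection{Fans and polytopes}\label{fans}

By a \emph{fan} we mean the partition of $H^\vee$ into relatively open cones according to the signs of $\phi(h)$, for $h$ in a finite subset of $H$. Cones of dimension $n-1$ are \emph{walls}. We write $\langle\sigma\rangle$ for the linear span of a cone, and $\Lambda_\sigma=\Hom(H/\sigma^\perp,\Z)$ for its lattice of integral points.

Finite weights $m_\sigma$ on the $d$-dimensional cones are \emph{balanced} if every cone $\tau$ of dimension $d-1$ satisfies
\[ \sum_{\sigma}m_\sigma u_\sigma\in\langle\tau\rangle \]
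Here $\sigma$ runs over the $d$-dimensional cones with $\tau$ in their closure, and $u_\sigma\in\Lambda_\sigma$ represents the generator of $\Lambda_\sigma/\Lambda_\tau$ pointing into $\sigma$.

Let $P\subseteq H\otimes\R$ be an integral polytope, and $F_\phi(P)$ the face on which $\phi$ is minimal. If $\ker\phi\leq H$ has rank one, then $F_\phi(P)$ is a segment or a point, and we denote its lattice length by $\ell_\phi(P)$. These numbers are additive under Minkowski sums. They measure the bending of the function $\phi\mapsto\min\phi(P)$, and so they determine a formal difference of polytopes up to translation.

Conversely, given balanced non-negative integer weights on the walls of a fan, there is an integral polytope $P$ such that $\ell_\phi(P)$ is the weight of the wall containing $\phi$, or zero if there is no such wall \cite[Section 3.3]{MS}. Indeed, balancing is the condition for a piecewise linear function with these bends to exist, and non-negativity makes it concave.

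The \emph{mixed volume} $\MV(P_1,\dots,P_m)$ of polytopes in $\R^m$ is the coefficient of $\lambda_1\cdots\lambda_m$ in $\vol(\sum\lambda_iP_i)$. In particular $\MV(P,\dots,P)=m!\vol P$.

\subsection{The $L^2$-torsion polytope}

Sending a non-zero $f\in R$ to the convex hull $P(f)$ of its support extends to a homomorphism $P$ from $D_H^\times$ to the group of formal differences of integral polytopes modulo translation. Suppose that $G$ satisfies the Atiyah Conjecture and has a finite $L^2$-acyclic classifying space. The cellular chain complex becomes acyclic over $\D(G)$, and applying $P$ to its torsion yields $P_{L^2}(G)$ \cite{FL17}. With the signs of \cite{FK}, a complex consisting of multiplication by $f$ from degree $j+1$ to degree $j$ contributes $(-1)^{j+1}P(f)$.

\subsection{The Bieri--Neumann--Strebel--Renz invariants}

Let $G$ be of type $\FP_j(\Q)$ and $\phi\colon G\to\R$ a non-zero character. By the higher version of Sikorav's theorem \cite{Fisher}, we have $\phi\in\Sigma^j(G;\Q)$ if and only if
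\[ H_i(G;\widehat{\Q G}_\phi)=0\quad\text{for all }i\leq j \]
where $\widehat{\Q G}_\phi$ is the Novikov completion of $\Q G$. This also fixes our sign convention. The set $\Sigma^j(G;\Q)$ is open. The kernel of a map to $\Z^m$ is of type $\FP_j(\Q)$ if and only if every non-zero character vanishing on it lies in $\Sigma^j(G;\Q)$ \cite{BR,Fisher}.

\section{The fan of a module}

Fix a finitely generated module $M=R^r/N$ over $R=D*H$, and put
\[ \gr_\phi M=R^r/\ini_\phi N \]
We need to know that only finitely many modules arise in this way. The proof is the usual argument for Gr\"obner fans, which makes no use of commutativity of the coefficients.

\begin{prop}\label{groebner}
There is a fan on each of whose cones $\ini_\phi N$ is constant.
\end{prop}

\begin{proof}
Choose a basis of $H$, and let $\Theta$ be the simplex spanned by this basis and $0$. Let $N_k$ be the finite-dimensional $D$-space of elements of $N$ supported in $k\Theta$. We identify the lattice points of $k\Theta$ with the monomials of total degree $k$ in $n+1$ commuting variables.

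Given $\phi$, order the monomials $\bar he_i$ first by $\phi(h)$, then lexicographically by $h$, and then by $i$. This order is invariant under translation. So the lowest monomials of the non-zero elements of the spaces $N_k$ form an $r$-tuple $I(\phi)$ of monomial ideals. It has $\dim_DN_k$ monomials of total degree $k$, whatever $\phi$ is. Hence no such tuple properly contains another.

Every antichain of monomial ideals is finite \cite{Maclagan}. The same holds for tuples, since $(I_1,\dots,I_r)$ can be encoded as $\sum I_iy_i$ using new variables $y_i$. So there is a number $k_0$ such that every $I(\phi)$ is generated in total degrees at most $k_0$.

Let $y\in N_k$ be non-zero, with $k\geq k_0$. Its lowest monomial is also the lowest monomial of some $\bar hx\in N_k$ with $x\in N_{k_0}$. We cancel it and repeat. After finitely many steps we obtain $y=\sum a_l\bar h_lx_l$, with $a_l\in D$ and $x_l\in N_{k_0}$, and with every summand of valuation at least $v_\phi(y)$. Every element of $N$ has a translate in some $N_k$. It follows that $\ini_\phi N$ is generated by the initial forms of elements of $N_{k_0}$. These depend only on the signs of $\phi(h-h')$ for $h,h'\in k_0\Theta\cap H$.
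\end{proof}

\begin{dfn}
Fix any fan as in Proposition \ref{groebner}, and let $N_\sigma$ be the value of $\ini_\phi N$ on $\sigma$. The \emph{weight} of $\sigma$ is
\[ m_\sigma=\dim_D\Big(R_{\sigma^\perp}^{\,r}\big/\big(N_\sigma\cap R_{\sigma^\perp}^{\,r}\big)\Big) \]
We write $\Delta(M)$ for the union of the cones of positive weight.
\end{dfn}

Every cone $\sigma$ contains classes $\phi$ with $\ker\phi=\sigma^\perp$, and for these $m_\sigma$ is the dimension of the part of $\gr_\phi M$ of degree zero. The units $\bar h$ permute the homogeneous parts transitively. Therefore
\[ \Delta(M)=\{\phi\in H^\vee\mid\gr_\phi M\neq0\} \]
The next lemma is one of the basic descriptions of the Brookes--Groves invariant \cite{BG}. It shows that $\Delta(M)$ does not depend on the presentation.

\begin{lem}\label{fg}
The set $\Delta(M)$ is closed. A class $\phi\neq0$ lies outside it if and only if $M$ is finitely generated over $R^{\phi\geq0}=\{a\in R\mid v_\phi(a)\geq0\}$.
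\end{lem}

\begin{proof}
We have $\gr_\phi M=0$ if and only if each $e_i$ is the initial form of an element of $N$. This is an open condition on $\phi$.

Let $M^{\geq a}$ be the image in $M$ of the elements of valuation at least $a$. If $\gr_\phi M=0$, then there is $\delta>0$ with $M^{\geq a}=M^{\geq a+\delta}$ for all $a$. So $M=M^{\geq0}$, and the $e_i$ generate $M$ over $R^{\phi\geq0}$. Conversely, finite generation gives $M=M^{\geq a}$ for some $a$. Multiplying by a suitable $\bar h$ gives $M=M^{\geq1}$, and so each $e_i$ is an initial form.
\end{proof}

\section{The $L^2$-Betti numbers of coabelian subgroups}

We now prove the counting formula. Until Theorem \ref{formula} we fix a splitting $H=B\oplus C$ and an injective homomorphism $\psi\colon B\to\R$, and $\phi$ always denotes an extension of $\psi$ to $H$. Let $E$ be the completion of $R_B$ at $\psi$, and let
\[ S=E*C=\bigoplus_{c\in C}E\bar c \]
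For every $\phi$ we have $R\subseteq S\subseteq\widehat R_\phi$, and $R$ is dense in $\widehat R_\phi$.

Given an $S$-module $V=S^r/N'$, define
\[ \widehat V_\phi=\widehat R_\phi^{\,r}/\overline{N'} \]
where the bar denotes the closure. The supremum of $v_\phi$ over a coset defines a valuation on the $E$-vector space $\widehat V_\phi$, and $\bar h$ shifts this valuation by exactly $\phi(h)$.

\begin{lem}\label{defectless}
We have $\dim_E\widehat V_\phi=\rk_B(R^r/\ini_\phi N')$ in $\N\cup\{\infty\}$.
\end{lem}

\begin{proof}
All non-zero homogeneous elements of $R_B$ are units. Hence the graded module $R^r/\ini_\phi N'$ is free over $R_B$, with a basis $\mathcal B$ consisting of monomials. The initial form of a non-trivial $E$-linear combination of $\mathcal B$ is a non-trivial $R_B$-linear combination of $\mathcal B$, so it does not lie in $\ini_\phi N'=\ini_\phi\overline{N'}$. Thus $\mathcal B$ is linearly independent in $\widehat V_\phi$.

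It remains to show that $\mathcal B$ spans if it is finite. Choose $y_1,\dots,y_s\in N'$ whose initial forms generate $\ini_\phi N'$, and $\delta>0$ such that
\[ v_\phi(y_l-\ini_\phi y_l)\geq v_\phi(y_l)+\delta\quad\text{for all }l \]
A homogeneous element of $R^r$ of degree $a$ is a sum of $R_B$-multiples of elements of $\mathcal B$ and $R$-multiples of the $\ini_\phi y_l$, all homogeneous of degree $a$. Modulo $N'$, the latter may be replaced by an element of valuation at least $a+\delta$.

An element of $\widehat R_\phi^{\,r}$ of valuation at least $a$ has finitely many homogeneous components of degree less than $a+\delta$. So it is congruent modulo $N'$ to an $R_B$-combination of $\mathcal B$ of valuation at least $a$, plus a remainder of valuation at least $a+\delta$. We iterate. The coefficients converge in $E$, and the remainders tend to zero.
\end{proof}

Now let $V$ be an $S$-module of finite dimension over $E$, and choose a valuation $u$ on it. Define the \emph{part of slope $\phi$} to be
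\[ V_\phi=\{x\in V\mid c\mapsto u(\bar cx)-\phi(c)\text{ is bounded below on }C\} \]
Conjugation by $\bar c$ preserves the valuation of $E$, so $V_\phi$ is an $S$-submodule. It is independent of $u$, and is respected by homomorphisms of such modules.

Applying the definition to a basis of $V_\phi$, we find $\kappa$ with $u(\bar cx)\geq u(x)+\phi(c)-\kappa$ for all $x\in V_\phi$ and $c\in C$. Replacing $(c,x)$ by $(-c,\bar cx)$ gives
\begin{equation}\label{pure}
|u(\bar cx)-u(x)-\phi(c)|\leq\kappa\quad\text{for all }c\in C\text{ and }0\neq x\in V_\phi
\end{equation}
Given finitely many distinct slopes, some $c\in C$ separates them, and the valuations of $\bar c^{\,k}x$ then grow at different linear rates on the different parts. Hence the sum of the submodules $V_\phi$ is direct.

The following is a version of the slope decomposition of difference modules; compare \cite[Chapter 14]{Kedlaya} for one operator over a commutative field.

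\begin{prop}\label{slopes}
If $\dim_EV<\infty$, then $V=\bigoplus_\phi V_\phi$. For any presentation of $V$, the natural map $V_\phi\to\widehat V_\phi$ is an isomorphism.
\end{prop}

\begin{proof}
The image of $V\to\widehat V_\phi$ is dense and finite-dimensional, so this map is onto. The module $\widehat V_\phi$ is equal to its own part of slope $\phi$, and the same is true of all of its subquotients.

Suppose first that $C=\Z t$ and that $V$ is cyclic. The ring $S$ is then a twisted Laurent polynomial ring over $E$, so $V=S/Sf$ for some $f=\sum_{k=0}^qa_k\bar t^{\,k}$ with $a_0,a_q\neq0$, and $\dim_EV=q$. We have $\ini_\phi(Sf)=R\cdot\ini_\phi f$. By Lemma \ref{defectless}, the dimension of $\widehat V_\phi$ is the difference between the largest and the smallest $k$ which minimise $v(a_k)+k\phi(t)$. These differences are the horizontal lengths of the sides of the Newton polygon of $f$, so
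\[ \sum_\phi\dim_E\widehat V_\phi=q \]
The modules $\widehat V_\phi$ are quotients of $V$, and no two have a composition factor in common. Hence the image of $V\to\bigoplus_\phi\widehat V_\phi$ has full length. This map is therefore onto, and by the dimension count it is an isomorphism. So $V=\bigoplus V_\phi$. Any module is the sum of its cyclic submodules, and the first assertion follows whenever $C=\Z t$.

In general, let $t_1,t_2,\dots$ be a basis of $C$, and decompose $V$ by slopes over $E*\Z t_1$. Each summand is preserved by every $\bar c$, because $\bar t_1^{\,k}\bar c\in D^\times\bar c\,\bar t_1^{\,k}$ and $\bar c$ changes $u$ by a bounded amount. So we may decompose each summand over $E*\Z t_2$, and so on. On each final summand, \eqref{pure} holds along each of the finitely many axes $\Z t_i$. It is therefore contained in some $V_\phi$.

For the second assertion, the surjection $V\to\widehat V_\phi$ kills the parts of slope other than $\phi$, so $V_\phi\to\widehat V_\phi$ is onto. By \eqref{pure}, the composition $S^r\to V\to V_\phi$ lowers valuations by at most a constant, where $S^r$ carries $v_\phi$. It thus extends continuously to $\widehat R_\phi^{\,r}$. The extension kills $\overline{N'}$ and induces a left inverse of $V_\phi\to\widehat V_\phi$.
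\end{proof}

\begin{thm}\label{formula}
Let $M$ be a finitely generated $D*H$-module, $B\leq H$ a subgroup, and $\psi\colon B\to\R$ an injective homomorphism. Let $X_\psi\subseteq H^\vee$ be the affine space of extensions of $\psi$. Then
\[ \rk_BM=\sum_{\sigma\cap X_\psi\neq\emptyset}m_\sigma\cdot[H:B+\sigma^\perp] \]
Both sides are infinite if and only if $X_\psi$ meets a cone of $\Delta(M)$ of dimension greater than $\rank B$.
\end{thm}

\begin{proof}
If $\sigma$ meets $X_\psi$, then $\sigma^\perp\cap B=0$, since $\psi$ is injective. So the restriction $\langle\sigma\rangle\to B^\vee$ is onto, and $\sigma\cap X_\psi$ has dimension $\dim\sigma-\rank B$. The index $[H:B+\sigma^\perp]$ is finite precisely when this dimension is zero. Replacing $B$ by the direct summand $\bar B$ containing it with finite index leaves $X_\psi$ unchanged and divides both sides by $[\bar B:B]$. We may therefore assume that $B$ is a direct summand.

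Suppose that $\rk_BM<\infty$, and put
\[ V=E\otimes_{R_B}M=S^r/SN \]
Then $\dim_EV=\rk_BM$. For every $\phi\in X_\psi$ the module $N$ is dense in $SN$, so $\ini_\phi(SN)=\ini_\phi N$. Lemma \ref{defectless} and Proposition \ref{slopes} give
\begin{equation}\label{fundamental}
\rk_BM=\sum_{\phi\in X_\psi}\dim_EV_\phi\qquad\text{and}\qquad\dim_EV_\phi=\rk_B\gr_\phi M
\end{equation}
The module $\gr_\phi M$ is free over $R_B$, so it has positive $B$-rank whenever $\phi\in\Delta(M)$. Thus $X_\psi\cap\Delta(M)$ is finite, and every cone $\sigma$ of $\Delta(M)$ meeting $X_\psi$ has dimension $\rank B$ and meets it in a single point $\phi$.

For this point, $\ker\phi$ contains the direct summand $\sigma^\perp$ and meets $B$ trivially, so $\ker\phi=\sigma^\perp$. Hence $\gr_\phi M$ has one homogeneous part of dimension $m_\sigma$ for each element of $\phi(H)$. Each coset of $\psi(B)$ contributes $m_\sigma$ to the $B$-rank, so
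\[ \rk_B\gr_\phi M=m_\sigma\cdot[\phi(H):\psi(B)]=m_\sigma\cdot[H:B+\sigma^\perp] \]
This proves the theorem when $\rk_BM$ is finite.

If $\rk_BM=\infty$, take $B'$ from Lemma \ref{enlarge} and extend $\psi$ to an injection $\psi'\colon B'\to\R$. By the finite case, some cone of $\Delta(M)$ of dimension $\rank B'$ meets $X_{\psi'}\subseteq X_\psi$. Its term in the sum for $B$ is infinite.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a torsion-free group of type $\FP_j(\Q)$ which satisfies the Atiyah Conjecture, and let $p\colon G\to H$ be an epimorphism. Take the fan and the weights of $\A_j$. For every $B\leq H$ and every injective $\psi\colon B\to\R$ we have
\[ b_j^{(2)}\big(p^{-1}(B)\big)=\sum_{\sigma\cap X_\psi\neq\emptyset}m_\sigma\cdot[H:B+\sigma^\perp] \]
The sum is infinite if and only if one of the cones occurring has positive weight and dimension greater than $\rank B$.
\end{thm}

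\begin{proof}
Combine Lemma \ref{shapiro} with Theorem \ref{formula}.
\end{proof}

From now on we write $\Delta_j=\Delta(\A_j)$.

\begin{rmk}\label{virtual}
Suppose only that a finite index subgroup $G'\leq G$ satisfies the hypotheses, and apply the theorem to $G'\to H'=p(G')$. By multiplicativity of $L^2$-Betti numbers, the formula holds for $G$ with the rational weights
\[ m_\sigma\cdot[\sigma^\perp:\sigma^\perp\cap H']\big/[G:G'] \]
This covers, for instance, all virtually locally indicable groups of type $\FP_j(\Q)$.
\end{rmk}

\section{The fan and the $L^2$-torsion polytope}

The left-hand side of the counting formula does not involve $\psi$. This constrains the weights, and in codimension one it produces a polytope.

\begin{prop}\label{balanced}
If $\dim\Delta(M)\leq d$, then the weights of the $d$-dimensional cones are finite and balanced.
\end{prop}

\begin{proof}
By Theorem \ref{formula}, $\rk_BM$ is finite whenever $\rank B=d$. A $d$-dimensional cone $\sigma$ occurs in the formula if $B$ is a complement of $\sigma^\perp$ and $\psi$ is the restriction of a class in $\sigma$ with kernel $\sigma^\perp$. So $m_\sigma$ is finite.

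Let $\tau$ have dimension $d-1$, and suppose that $u=\sum m_\sigma u_\sigma$ does not lie in $\langle\tau\rangle$. Choose $B\cong\Z^d$ such that the restriction $\pi\colon H^\vee\to B^\vee=\R^d$ is injective on $\langle\tau\rangle+\R u$ and on the span of every cone of dimension at most $d$, and sends distinct spans of $(d-1)$-dimensional cones to distinct hyperplanes. These are finitely many non-empty Zariski open conditions on a basis of $B$.

Pick $y\in\pi(\tau)$ outside the images of the closures of all other cones of dimension less than $d$. Apply Theorem \ref{formula} to two injective classes $\psi$ close to $y$, one on each side of $\pi\langle\tau\rangle$. The cones not adjacent to $\tau$ contribute equally to the two sums. An adjacent cone $\sigma$ contributes only on the side of $\pi(u_\sigma)$, and
\[ [H:B+\sigma^\perp]=[\Z^d:\pi(\Lambda_\sigma)]=|\det(\pi w_1,\dots,\pi w_{d-1},\pi u_\sigma)| \]
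where $w_1,\dots,w_{d-1}$ is a basis of $\Lambda_\tau$. The equality of the two sums therefore reads $\det(\pi w_1,\dots,\pi w_{d-1},\pi u)=0$. This contradicts the choice of $B$.
\end{proof}

Suppose that $M$ is a torsion module, that is $\rk_HM=0$. Theorem \ref{formula} with $B=H$ shows that the $n$-dimensional cones have weight zero. By Section \ref{fans}, the weights of the walls then define an integral polytope $P(M)$.

For a non-zero integral class $\phi$ and $B=\ker\phi$, the space $X_\psi$ is a line in the direction of $\phi$. Theorem \ref{formula} adds up the bends along this line of the concave function associated to $P(M)$. Their sum is the difference of the two limiting slopes, so
\begin{equation}\label{width}
[\Z:\phi(H)]\cdot\rk_{\ker\phi}M=\max\phi(P(M))-\min\phi(P(M))
\end{equation}
This recovers the theorem of \cite{JKS,Chen} quoted in the introduction. Those papers also attach polytopes to torsion modules. We need the following comparison for ours.

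\begin{prop}\label{torsion}
If $G$ satisfies the Atiyah Conjecture and has a finite $L^2$-acyclic classifying space, then
\[ P_{L^2}(G)=\sum_j(-1)^{j+1}P(\A_j(G)) \]
\end{prop}

\begin{proof}
We compare $\ell_\phi$ on the two sides, for $\phi$ with $\ker\phi=\Z t$. Write $H=B\oplus\Z t$, so that $\psi=\phi|_B$ is injective. The ring $D_B*\Z t$ is Euclidean. Over it, a change of bases turns the cellular chain complex into a direct sum of complexes, each given by multiplication by a non-zero polynomial $f_{j,l}$ from degree $j+1$ to degree $j$. The changes of bases are products of elementary matrices and diagonal matrices with entries in $D_B^\times\bar t^{\,\Z}$, and $\ell_\phi\circ P$ vanishes on such entries. Hence
\[ \ell_\phi(P_{L^2}(G))=\sum_{j,l}(-1)^{j+1}\ell_\phi(P(f_{j,l})) \]
Clearing denominators in $R_B$ shows that $\ell_\phi(P(f_{j,l}))$ is the difference between the extreme powers of $\bar t$ in $\ini_\phi f_{j,l}$. As computed in Proposition \ref{slopes}, this is the dimension of the part of slope $\phi$ of $S/Sf_{j,l}$. Now
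\[ E\otimes_{R_B}\A_j(G)\cong\bigoplus_lS/Sf_{j,l} \]
and by \eqref{fundamental} the part of slope $\phi$ of this module has dimension $\ell_\phi(P(\A_j(G)))$.
\end{proof}

\section{The fan and the BNSR invariants}

In this section and the next, $G$ and $p$ are as in Theorem \ref{main}, and we regard $H^\vee$ as a subspace of $H^1(G;\R)$.

\begin{thm}\label{bnsr}
The sets $\Delta_j$ and $\Sigma^j(G;\Q)$ are disjoint. If $b_j^{(2)}(p^{-1}(B))\neq0$, then the restriction map $\Delta_j\to B^\vee$ is onto. In that case every non-zero character of $B$ has an extension outside $\Sigma^j(G;\Q)$.
\end{thm}

\begin{proof}
Rational points are dense in every cone, and $\Sigma^j(G;\Q)$ is open. So it suffices to show that an epimorphism $\phi\colon H\to\Z$ lying in $\Sigma^j(G;\Q)$ is not in $\Delta_j$.

Take a free resolution $C_*$ which is finitely generated in degrees at most $j$. Over $\widehat{\Q G}_\phi$ it has a chain contraction in these degrees, given by matrices with finitely many non-zero entries. Truncating the entries at a high level yields maps $s$ over $\Q G$ such that all entries of
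\[ \theta=1-\partial s-s\partial\colon C_j\to C_j \]
have valuation at least $1$. Each cycle $z\in R\otimes_{\Q G}C_j$ is homologous to $\theta z$, and hence to a cycle of non-negative valuation. The ring $R^{\phi\geq0}$ is a twisted polynomial ring over $R_{\ker\phi}$, so it is Noetherian, and the cycles of non-negative valuation form a finitely generated module over it. Thus $\A_j$ is finitely generated over $R^{\phi\geq0}$, and $\phi\notin\Delta_j$ by Lemma \ref{fg}.

If $b_j^{(2)}(p^{-1}(B))\neq0$, then the image of $\Delta_j$ in $B^\vee$ contains every injective class, by Theorem \ref{main}. This image is a finite union of closed polyhedral cones, so it is all of $B^\vee$.
\end{proof}

The case $B=H$ is the known fact that a non-zero $b_j^{(2)}(G)$ makes $\Sigma^j$ empty, which Hughes and Kielak \cite{HK} prove without the Atiyah Conjecture.

\begin{cor}\label{one fibration}
Suppose that $\Phi\colon H\to\Z^m$ is onto and that $\ker(\Phi\circ p)$ is of type $\FP_j(\Q)$. Then the span $W$ of the coordinates of $\Phi$ meets $\Delta_j$ at most in $0$, and $\dim\Delta_j\leq n-m$. Consequently $b_j^{(2)}(p^{-1}(B))$ is finite for every $B$ of corank $m$, and zero for every $B$ of smaller corank.
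\end{cor}

\begin{proof}
The first assertion holds since $W\smallsetminus\{0\}\subseteq\Sigma^j(G;\Q)$. It remains true after a small perturbation of $W$, because $\Delta_j$ is a closed cone.

Suppose that $\Delta_j$ has a cone $\sigma$ of dimension $d>n-m$. Perturb $W$ to a rational subspace with $W+\langle\sigma\rangle=H^\vee$, and choose a rational complement $W'\subsetneq W$ of $\langle\sigma\rangle$. Let $B'\leq H$ be the common kernel of the classes in $W'$. Then $B'\cap\sigma^\perp=0$, so some class in $\sigma$ is injective on $B'$, and $b_j^{(2)}(p^{-1}(B'))\neq0$ by Theorem \ref{main}. Hence $\Delta_j$ maps onto $(B')^\vee=H^\vee/W'$. A preimage of a non-zero element of $W/W'$ is a non-zero element of $W\cap\Delta_j$, a contradiction.

The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{Higher Thurston norms}

We turn to the function $x_j$ defined in the introduction. For a cone $\sigma$ of codimension $m$, choose a basis $h_1,\dots,h_m$ of $\sigma^\perp$ and set
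\[ \omega_\sigma(\phi_1,\dots,\phi_m)=\det\big(\phi_k(h_l)\big) \]
This is an integral linear form in $\phi_1\wedge\dots\wedge\phi_m$.

\begin{thm}\label{norms}
Suppose that $\dim\Delta_j\leq n-m$, with $m\geq1$. Then $x_j$ is finite and extends to a continuous function on $(H^\vee)^m$ with the following properties.
\begin{enumerate}
\item It depends only on $\phi_1\wedge\dots\wedge\phi_m$, and at each point it agrees with one of finitely many integral linear forms in this product.
\item It is a seminorm in each variable.
\item It agrees with a single such form near every independent tuple whose span meets $\Delta_j$ at most in $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Below, $\sigma$ runs over the cones of $\Delta_j$ of codimension $m$. For a tuple $\Phi$ with span $W$, and an injective class $w\in H^\vee$, put
\[ x^w(\Phi)=\sum_{\sigma\cap(w+W)\neq\emptyset}m_\sigma\,|\omega_\sigma(\Phi)| \]
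If $\Phi$ is integral and independent, with kernel $B$, then $w+W=X_{w|_B}$, and every cone occurring satisfies
\[ [\Z^m:\Phi(H)]\cdot[H:B+\sigma^\perp]=[\Z^m:\Phi(\sigma^\perp)]=|\omega_\sigma(\Phi)| \]
So $x_j(\Phi)=x^w(\Phi)$ by Theorem \ref{main}. For dependent tuples both sides vanish. By scaling, $x^w$ is independent of $w$ on all rational tuples, and we use this to define $x_j$ there.

To extend $x_j$ continuously, it suffices to find for each real tuple $\Phi_0$ a class $w$ such that $x^w$ is continuous at $\Phi_0$. Let $W_0$ be the span of $\Phi_0$. Choose an injective $w$ which avoids each of the finitely many subspaces $W_0+\langle\tau\rangle$ that is proper, where $\tau$ is any cone of the fan. If $\omega_\sigma(\Phi_0)=0$, then the term of $\sigma$ tends to zero at $\Phi_0$. Otherwise $w+W$ meets $\langle\sigma\rangle$ in one point, which varies continuously near $\Phi_0$. By the choice of $w$, at $\Phi_0$ this point is not on the boundary of $\sigma$. So $\sigma$ occurs in the sum either for all nearby tuples or for none. This proves continuity, and the formula for $x^w$ gives (1).

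For (3), suppose that $\Phi_0$ is independent and $W_0\cap\Delta_j\subseteq\{0\}$. If $\omega_\sigma(\Phi_0)=0$, then $w+W_0$ misses the closure $\bar\sigma$. The same holds for nearby tuples. Otherwise a sequence of intersection points would have a subsequence converging to a point of $(w+W_0)\cap\bar\sigma$, or, after normalisation, to a non-zero point of $W_0\cap\bar\sigma$. So near $\Phi_0$ the set of cones occurring is constant, and so are the signs of their $\omega_\sigma$.

For (2), by continuity and scaling we may fix independent integral classes $\phi_2,\dots,\phi_m$ and let $\phi_1$ range over integral classes. Let $H'$ be the kernel of $(\phi_2,\dots,\phi_m)$, and $c$ the index of its image in $\Z^{m-1}$. Since $\rank H'>\dim\Delta_j$, we have $\rk_{H'}\A_j=0$. So $\A_j$ is the directed union of finitely generated torsion $R_{H'}$-modules $M'$, and its rank over $B=H'\cap\ker\phi_1$ is the supremum of theirs. Moreover $[\Z^m:\Phi(H)]=c\cdot[\Z:\phi_1(H')]$. Now \eqref{width} gives
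\[ x_j(\phi_1,\dots,\phi_m)=c\cdot\sup_{M'}\big(\max\phi_1(P(M'))-\min\phi_1(P(M'))\big) \]
This also holds when $\phi_1$ vanishes on $H'$. A finite-valued supremum of seminorms is a seminorm.
\end{proof}

\section{Products and mixed volumes}

We finish by computing the higher norm of a product of admissible groups. An admissible group has a finite $L^2$-acyclic classifying space \cite[Theorems 1.39 and 4.1]{Lueck}, and is locally indicable \cite{FK,Howie}. Products of admissible groups are therefore locally indicable, and satisfy the Atiyah Conjecture.

\begin{lem}\label{concentrated}
If $G$ is admissible, then $\A_j(G)=0$ for $j\neq1$, and $\A_1(G)$ is a torsion module with $P(\A_1(G))=P_{L^2}(G)$.
\end{lem}

\begin{proof}
All the modules are torsion, by $L^2$-acyclicity. As $G$ is non-abelian, there is a non-trivial $k\in K$, and $k-1$ is a unit of $R$. So the augmentation ideal generates $R$ on either side, and $\A_0=0$. The homology in the top degree of a free complex is torsion-free, so it vanishes.

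Only $\A_2$ of a closed $3$-manifold remains, the other groups having $2$-dimensional classifying spaces. By Poincar\'e duality it is $H^1(G;R)$, up to the involution of $R$. The entries of the first coboundary map generate the unit ideal, so this map is split injective. Hence $H^1(G;R)$ embeds into a projective module, and so it vanishes too. The last assertion is Proposition \ref{torsion}.
\end{proof}

\begin{thm}\label{bernstein}
Let $G_1,\dots,G_m$ be admissible groups and $\alpha_i\colon G_i\to\Z^m$ homomorphisms whose sum $\alpha\colon G_1\times\dots\times G_m\to\Z^m$ has image of finite index $e$. Then $b_j^{(2)}(\ker\alpha)=0$ for $j\neq m$, and
\[ e\cdot b_m^{(2)}(\ker\alpha)=\MV\big(\alpha_1P_{L^2}(G_1),\dots,\alpha_mP_{L^2}(G_m)\big) \]
\end{thm}

\begin{proof}
Let $G$ be the product. Write $H_i=H_1(G_i)_f$ and $H=\bigoplus H_i$, and let $R_i=D_i*H_i$ and $R=D*H$ be the associated crossed products. Put $M_i=\A_1(G_i)=R_i^{r_i}/N_i$ and $P_i=P_{L^2}(G_i)$.

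\smallskip\noindent\textbf{Step 1: the modules.}
The skew-fields $D_i$ commute with one another inside $D$. For $D_i$-vector spaces $Y_i$, put
\[ Y_1\boxtimes\dots\boxtimes Y_m=D\otimes_{D_1\otimes\dots\otimes D_m}(Y_1\otimes\dots\otimes Y_m) \]
where unadorned tensor products are over $\Q$. Products of bases of the $Y_i$ form a $D$-basis of this space. In particular $R=R_1\boxtimes\dots\boxtimes R_m$, and $\boxtimes$ takes $R_i$-modules to $R$-modules. The tensor product of resolutions for the $G_i$ is a resolution for $G$. Complexes of vector spaces split, so Lemma \ref{concentrated} gives $\A_j(G)=0$ for $j\neq m$, and
\[ M:=\A_m(G)=M_1\boxtimes\dots\boxtimes M_m \]
The first assertion now follows from Lemma \ref{shapiro}.

\smallskip\noindent\textbf{Step 2: the fan.}
Present $M$ as the quotient of $R_1^{r_1}\boxtimes\dots\boxtimes R_m^{r_m}$ by the span $N$ of the products with some factor in an $N_i$. Let $\phi=(\phi_1,\dots,\phi_m)$ with $\phi_i\in H_i^\vee$. We claim that
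\[ \gr_\phi M=\gr_{\phi_1}M_1\boxtimes\dots\boxtimes\gr_{\phi_m}M_m \]
Let $Y_i\leq R_i^{r_i}$ be spanned by finitely many monomials. Gaussian elimination gives a basis of $Y_i$ which contains a basis of $N_i\cap Y_i$ and has linearly independent initial forms. The products of these basis elements again have linearly independent initial forms. If the $Y_i$ are large enough, a given $x\in N$ is a combination of those products which have a factor in some $N_i$. So $\ini_\phi x$ is a combination of products with a factor in some $\ini_{\phi_i}N_i$. Conversely, all such products lie in $\ini_\phi N$. This proves the claim.

We may therefore use the product fan for $M$, and the weight of $\sigma_1\times\dots\times\sigma_m$ is $\prod m_{\sigma_i}$. Let $B$ be the kernel of $\alpha$ on $H$, and choose an injective $w\in H^\vee$. A cone of $\Delta(M)$ which meets $X=X_{w|_B}$ has codimension at most $m$, so it is a product of walls. The weight of each wall is the lattice length of the corresponding edge of $P_i$. Theorem \ref{main} becomes
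\begin{equation}\label{cells}
e\cdot b_m^{(2)}(\ker\alpha)=\sum_\phi\vol\big(\alpha_1F_{\phi_1}(P_1)+\dots+\alpha_mF_{\phi_m}(P_m)\big)
\end{equation}
where the sum is over those $\phi\in X$ for which every $F_{\phi_i}(P_i)$ is an edge. (For such a class, each $\ker\phi_i$ has rank exactly one, since $\ker\phi$ meets $B$ trivially.)

\smallskip\noindent\textbf{Step 3: the mixed volume.}
We use the mixed subdivisions of Huber--Sturmfels \cite{HS}. Let $Q=\lambda_1P_1\times\dots\times\lambda_mP_m$ with all $\lambda_i>0$, and call the faces $F_\phi(Q)$ with $\phi\in X$ \emph{lower}. The map $\alpha$ is injective on every lower face. Otherwise the face would be parallel to a non-zero element of $B$, on which $\phi=w$ would vanish.

By linear programming duality, the points minimising $w$ on a fibre of $\alpha|_Q$ lie in a common lower face, and every point of a lower face minimises $w$ on its fibre. So $\alpha$ maps the union of the lower faces bijectively onto $\alpha(Q)=\sum\lambda_i\alpha_iP_i$. Each $m$-dimensional lower face $\prod\lambda_iF_i$ comes from exactly one $\phi\in X$, and it contributes
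\[ \vol\Big(\sum\alpha_iF_i\Big)\cdot\prod\lambda_i^{\dim F_i} \]
to the volume of $\alpha(Q)$. The coefficient of $\lambda_1\cdots\lambda_m$ is thus the right-hand side of \eqref{cells}.
\end{proof}

The theorem is modelled on the count of the solutions of $m$ generic Laurent polynomial equations by Kushnirenko and Bernstein \cite{Bernstein}. In our setting no genericity assumption is needed.

\begin{cor}
Let $G$ be admissible with $b_1(G)=n$, and let $L$ be the kernel of the sum map $G^n\to H_1(G)_f\cong\Z^n$. Then
\[ b_n^{(2)}(L)=n!\cdot\vol P_{L^2}(G) \]
\end{cor}

\begin{proof}
Apply Theorem \ref{bernstein} with all the $\alpha_i$ equal.
\end{proof}

\begin{cor}
For epimorphisms $\alpha_i\colon G_i\to\Z^m$ from admissible groups, let $b(\alpha_1,\dots,\alpha_m)$ be the $m$-th $L^2$-Betti number of the kernel of their sum. Then
\[ b(\alpha_1,\alpha_2,\alpha_3,\dots,\alpha_m)^2\geq b(\alpha_1,\alpha_1,\alpha_3,\dots,\alpha_m)\cdot b(\alpha_2,\alpha_2,\alpha_3,\dots,\alpha_m) \]
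\end{cor}

\begin{proof}
By Theorem \ref{bernstein}, this is the Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Schneider}.
\end{proof}

\begin{ex}\label{triangle}
Let $G_0$ be the mapping torus of the automorphism $a\mapsto b$, $b\mapsto c$, $c\mapsto a[b,c]$ of $F_3$. Here $H_1(G_0)_f\cong\Z^2$, and Funke--Kielak \cite[Section 3]{FK} compute that $P_{L^2}(G_0)$ is the triangle $T$ with vertices $(0,0)$, $(0,2)$ and $(2,1)$. The kernel of the sum map $G_0\times G_0\to\Z^2$ has second $L^2$-Betti number $\MV(T,T)=4$. The kernel of the difference map, which is the fibre product, has second $L^2$-Betti number $\MV(T,-T)=8$. For a centrally symmetric polytope these two numbers would agree.
\end{ex}

\begin{cor}\label{recover}
For admissible $G$, the function which assigns $b_2^{(2)}(\ker\alpha)$ to each homomorphism $\alpha\colon G\times G_0\to\Z^2$ determines $P_{L^2}(G)$ up to translation.
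\end{cor}

\begin{proof}
Put $h(\phi)=\max\phi(P_{L^2}(G))$. The mixed volume of a polygon and a triangle is the sum of the values of the support function of the polygon on the three outer normals of the triangle, each scaled to the length of its side. Choose $\alpha_2\colon G_0\to\Z^2$ such that these normals for $\alpha_2T$ are $k(1,0)$, $k(0,1)$ and $k(-1,-1)$, for some $k>0$. For any $\alpha_1=(\phi,\phi')\colon G\to\Z^2$, Theorem \ref{bernstein} gives
\[ e\cdot b_2^{(2)}(\ker\alpha)=k\big(h(\phi)+h(\phi')+h(-\phi-\phi')\big) \]
If two support functions give the same right-hand sides, then their difference is odd (take $\phi'=0$), hence additive, and hence linear.
\end{proof}

\end{document}
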